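\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\GL}{GL}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}^1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Connected sets and local overrings]{Connected sets of valuation rings
and local overrings in dimension two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a regular local ring of dimension two. Heinzer, Loper, Olberding
and Toeniskoetter showed that, apart from the essential and divisorial
valuation rings, the integrally closed local overrings of $D$ are in bijection
with the closed connected sets of valuation overrings dominating $D$. We give
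a short proof from textbook commutative algebra. Its main step is a division
of polynomials in a quadratic transform of $D$. It uses neither Zariski's
Connectedness Theorem nor resolution of singularities.
\end{abstract}

\keywords{Regular local ring, valuation ring, connectedness, quadratic transform}
\subjclass[2020]{13A18, 13H05}

\maketitle

\section{Introduction}

Heinzer, Loper, Olberding and Toeniskoetter proved in \cite{HLOT1} that
locality of an intersection of valuation rings is tied to connectedness. For a
local subring $R$ of a field $F$, write $\m_R$ for the maximal ideal of $R$,
and $\Val(R)$ for the set of valuation rings $V$ of $F$ that \emph{dominate}
$R$, meaning that $R\subseteq V$ and $\m_R\subseteq\m_V$. The sets
\[
\{V\in\Val(R): f_1,\dots,f_n\in V\},\qquad f_1,\dots,f_n\in F,
\]
form a basis for the Zariski topology on $\Val(R)$. The intersection of a
nonempty set $Z$ of valuation rings is written $A(Z)$. Connected sets are
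understood to be nonempty.

\begin{theorem}[{\cite[Theorem 1.1]{HLOT1}}]\label{general}
For a local subring $D$ of a field $F$, the rings $A(Z)$ with $Z$ closed and
connected in $\Val(D)$ are exactly the local subrings of $F$ that dominate
$D$, are residually algebraic over $D$, and are integrally closed in $F$.
\end{theorem}

This theorem does not say that $Z$ can be recovered from $A(Z)$. In
\cite{HLOT2} the same authors proved that it can when $D$ is regular of
dimension two and $F$ is its quotient field. Our purpose is to give a simpler
proof of their result. By an \emph{overring} of $D$ we mean a ring $A$ with
$D\subseteq A\subsetneq F$. (The field $F$ would correspond to the empty set.)

\begin{theorem}[{\cite[Theorem 1.2]{HLOT2}}]\label{main}
Let $D$ be a regular local ring of dimension two with quotient field $F$. Then
$Z\mapsto A(Z)$ is a bijection from the closed connected subsets of $\Val(D)$
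onto the integrally closed local overrings of $D$ other than its essential and
divisorial valuation rings. The inverse is $A\mapsto\Val(A)$.
\end{theorem}

The proof in \cite{HLOT2}, the only earlier one we know, starts from
Theorem~\ref{general}, which rests on non-Noetherian Stein factorization. It
then uses desingularization of surfaces, Zariski's Connectedness Theorem, and
finiteness and irredundance theorems for intersections of regular local
overrings. We need none of these results, not even Theorem~\ref{general}, and
we put no further hypothesis on $D$ or its residue field.

We work instead with one element $t\in F$ at a time. Taking the residue of $t$
maps $\Val(D)$ to a projective line, and for closed $Z$ the ring $A(Z)$ is
local exactly when all these images of $Z$ are connected. In Section~3 we show
that, for a quadratic transform $D'$ of $D$, a fractional linear substitution
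over $D'$ turns any element of $F$ into one whose residue is zero everywhere
outside $\Val(D')$. In Section~4 we deduce that locality passes from $A(Z)$ to
$A(Z\cap\Val(D'))$. If $A(Z)$ is local and $Z$ is a union of two nonempty
closed sets, we can then follow both sets through a sequence of quadratic
transforms to a common point. So $Z$ is connected, and Theorem~\ref{main}
follows quickly. Section~5, which is not part of the proof, discusses the
hypotheses.

Several of the ideas come from earlier work. The last step, adjoining a closed
point to $Z$, is taken from Claim~1 in the proof of \cite[Theorem~4.3]{HLOT2}.
Connectedness is tested on images in projective models in
\cite[Lemma~3.6]{HLOT1}, and our proof that a closed connected set has a local
intersection is a one-variable form of that of \cite[Theorem~4.1]{HLOT1}.
Lemma~\ref{division} is Weierstrass preparation and division carried out
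modulo an ideal of finite colength. Its nearest relatives known to us are
Zariski's inverse transform of an ideal \cite[Appendix~5]{ZS}, the
construction of elements with prescribed dicritical divisors by Abhyankar and
Heinzer \cite{AH}, and the approximation argument of \cite[Lemma~3.4]{HLOT2}.
For the sets that come from intervals of monomial valuations, $A(Z)$ and its
valuation overrings are determined by direct calculation in \cite{HLOT3}.

\section{Preliminaries}

\emph{From now on $D$ is a regular local ring of dimension two, with maximal
ideal $\m$, residue field $k$ and quotient field $F$.} For $G\in D[T]$ we write
$\bar G$ for its image in $k[T]$. The material of this section is classical. We
include the short proofs of (2.2)--(2.5) for the reader's convenience.

\medskip

\noindent\textbf{(2.1)} We use Nakayama's Lemma, unique factorization in
regular local rings, and the following textbook facts.
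\begin{enumerate}
\item[(a)] A local subring $R$ of a field $L$ is dominated by a valuation ring
of $L$ that is residually algebraic over $R$ \cite[Theorem~5.21]{AM}.
\item[(b)] An integrally closed local domain is the intersection of the
valuation rings of its quotient field that dominate it
\cite[Chapter~VI, \S5]{ZS}.
\item[(c)] (Krull--Akizuki) A ring between a one-dimensional Noetherian domain
and its quotient field is Noetherian of dimension at most one
\cite[Theorem~11.7]{Mat}.
\item[(d)] A field that is finitely generated as an algebra over a subfield is
algebraic over that subfield \cite[Proposition~7.9]{AM}.
\end{enumerate}

\medskip

\noindent\textbf{(2.2)} The \emph{essential} valuation rings of $D$ are the
rings $D_\p$ with $\p$ of height one. The \emph{divisorial} ones are the DVRs
in $\Val(D)$ whose residue field is transcendental over $k$. \emph{An
integrally closed local overring $A$ is of neither kind if and only if it
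dominates $D$ and is residually algebraic over $D$.}

The ``if'' part is clear. If $A$ does not dominate $D$, then $A$ contains
$D_\p$ for the nonmaximal prime $\p=\m_A\cap D$, so $A=D_\p$ is essential.
Suppose $A$ dominates $D$ and some $t\in A$ has transcendental residue over
$k$. Then $T\mapsto t$ defines a local homomorphism $D[T]_{\m D[T]}\to A$. The
source is a two-dimensional Noetherian domain and the kernel is nonzero, so
the image has dimension one. By (2.1)(c), $A$ is a DVR, and so it is
divisorial.

\medskip

\noindent\textbf{(2.3)} For $f\in F$ the set $\{V\in\Val(D):f\in\m_V\}$ is
closed, since for $f\neq0$ the condition says $1/f\notin V$. \emph{If a local
overring $A$ dominates $D$ and is residually algebraic over $D$, then $\Val(A)$
is closed in $\Val(D)$.} Indeed, $A$ is integral over $D+\m_A$, so
$\Val(A)=\{V\in\Val(D):\m_A\subseteq\m_V\}$. In particular, if $U\in\Val(D)$ is
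residually algebraic over $D$, then $\{U\}=\Val(U)$ is closed.

\medskip

\noindent\textbf{(2.4)} The projective line $\PP_k$ has a generic point $\eta$
and infinitely many closed points, namely $\infty$ and the monic irreducible
polynomials in $k[T]$. We write $0$ for the point $T$. The proper closed
subsets are the finite sets of closed points. For $t\in F$ define
$\rho_t:\Val(D)\to\PP_k$ as follows. If $t\notin V$, then $\rho_t(V)=\infty$. If
$t\in V$, then $\rho_t(V)$ is the minimal polynomial over $k$ of the residue of
$t$, or $\eta$ if this residue is transcendental.

Equivalently, write $t=b/a$ with $a,b\in V$ not both in $\m_V$; then the
residues of $b$ and $a$ are homogeneous coordinates for $\rho_t(V)$. A matrix
in $\GL_2(D)$ carries such a pair to another such pair. Hence
\begin{equation}\label{mobius}
f=\frac{c_1g+c_2}{c_3g+c_4},\quad
\begin{pmatrix}c_1&c_2\\c_3&c_4\end{pmatrix}\in\GL_2(D)
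\quad\Longrightarrow\quad \rho_f=\sigma\circ\rho_g, \tag{$*$}
\end{equation}
where $\sigma$ is the automorphism of $\PP_k$ given by the matrix modulo $\m$.

\emph{The map $\rho_t$ is continuous and closed} (compare
\cite[Lemma~4, p.~117]{ZS}). Its fibers over closed points are
$\{V:t\notin V\}$ and the sets $\{V:p(t)\in\m_V\}$, with $p\in D[T]$ monic and
$\bar p$ irreducible. These are closed, so $\rho_t$ is continuous. Now let $Z$
be closed. It suffices to prove two assertions.

First, if $\rho_t(Z)$ is infinite, then it contains $\eta$. Choose
$V_1,V_2,\ldots\in Z$ with distinct images, and let ``almost all'' refer to a
fixed nonprincipal ultrafilter on the indices. The elements lying in almost all
$V_n$ form a valuation ring $V$ (the ultrafilter limit, as in \cite{FFL}), and
$\m_V$ consists of the elements lying in almost all $\m_{V_n}$. Thus
$V\in\Val(D)$. Each basic neighborhood of $V$ contains almost all $V_n$, so
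$V\in Z$. If $\rho_t(V)$ were a closed point, almost all $V_n$ would map to it.
Hence $\rho_t(V)=\eta$.

Second, if $\rho_t(V)=\eta$ for some $V\in Z$, then $\rho_t(Z)=\PP_k$. The
residue of $t$ embeds $k(T)$ in $V/\m_V$. By (2.1)(a), the local ring of any
closed point of $\PP_k$ is dominated by a valuation ring of $V/\m_V$. The
preimage $U\subseteq V$ of this valuation ring lies in $\Val(D)$ and maps to the
given point. Every neighborhood of $U$ contains $V$, so $U\in Z$.

\medskip

\noindent\textbf{(2.5)} Let $\m=(x,y)$ and $s=y/x$. Then $\m D[s]=xD[s]$ and
$D[s]\cong D[T]/(xT-y)$, so $s\mapsto T$ identifies $D[s]/xD[s]$ with $k[T]$.
By a \emph{quadratic transform} of $D$ we mean a ring
\[
D'=D[s]_{(x,\,p(s))},
\]
for some such $x,y$ and some monic $p\in D[T]$ with $\bar p$ irreducible. It is
a regular local ring of dimension two that dominates $D$, and its residue field
$k'$ is finite over $k$. We have $\Val(D')=\rho_s^{-1}(\bar p)$. Since
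$\rho_s^{-1}(\infty)=\rho_{1/s}^{-1}(0)$, \emph{the fiber of $\rho_s$ over any
closed point is $\Val(D')$ for some quadratic transform $D'$.}

\emph{If $D=D_0\subset D_1\subset\cdots$ and each $D_{n+1}$ is a quadratic
transform of $D_n$, then $S=\bigcup_nD_n$ is a valuation ring dominating $D$}
\cite[Lemma~12]{Ab}. Clearly $S$ is local and dominates each $D_n$. Suppose
$f,1/f\notin S$. In lowest terms over $D_n$ we have $f=b_n/a_n$ with
$a_n,b_n\in\m_{D_n}$. By Gauss's Lemma, each polynomial over $D_n$ with root $f$
is a multiple of $a_nT-b_n$. Hence $S[f]/\m_SS[f]\cong(S/\m_S)[T]$, and (2.1)(a)
gives $W\in\Val(S)$ in which $f$ has transcendental residue. By (2.2), $W$ is a
DVR. Write $f=b/a$ with $a,b\in S$ and the $W$-value of $a$ least possible. Both
$a$ and $b$ lie in some $\m_{D_n}$. Dividing them by a generator of
$\m_{D_n}D_{n+1}$ lowers the value of $a$, a contradiction.

\section{Division in a quadratic transform}

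In this section $D'=D[s]_{(x,p(s))}$ is a quadratic transform as in (2.5), with
maximal ideal $\m'$ and residue field $k'$. The following theorem lets us
control an element of $F$ outside $\Val(D')$ at the cost of a change of
coordinate over $D'$.

\begin{theorem}\label{move}
For each $f\in F$ there is $g\in F$ such that
\begin{enumerate}
\item $f=(c_1g+c_2)/(c_3g+c_4)$ for some
$\left(\begin{smallmatrix}c_1&c_2\\c_3&c_4\end{smallmatrix}\right)\in\GL_2(D')$,
and
\item $g\in\m_V$ for every $V\in\Val(D)\setminus\Val(D')$.
\end{enumerate}
\end{theorem}

We find $g$ by choosing new generators for the ideal generated by the numerator
and denominator of $f$.

\begin{lemma}\label{division}
Let $I$ be an $\m'$-primary ideal of $D'$ generated by two elements. Then
$I=(P(s),Q(s))$ for some $P,Q\in D[T]$ such that $P$ is monic, $\bar P$ is a
power of $\bar p$, $\deg Q<\deg P$ and $\bar Q=0$.
\end{lemma}

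\begin{proof}
The image of $I$ in the DVR $D'/\m D'=k[T]_{(\bar p)}$ is generated by
$\bar p^{\,r}$ for some $r\geq1$. Therefore
\begin{equation}\label{divides}
G\in D[T],\ G(s)\in I\quad\Longrightarrow\quad
\bar p^{\,r}\text{ divides }\bar G\text{ in }k[T]. \tag{$**$}
\end{equation}
Put $d=r\deg p$ and $N=D'/I$. As $N$ has finite length over $D'$ and $k'$ is
finite over $k$, the $D$-module $N$ is finitely generated. Since
$N/\m N=k[T]/(\bar p^{\,r})$, Nakayama's Lemma shows that $1,s,\dots,s^{d-1}$
generate $N$ over $D$. Expressing $s^d$ in these generators gives a monic
$P\in D[T]$ of degree $d$ with $P(s)\in I$. By \eqref{divides},
$\bar P=\bar p^{\,r}$.

The image of $\m'I$ in $k[T]_{(\bar p)}$ is generated by $\bar p^{\,r+1}$, so
$P(s)\notin\m'I$. Since $\dim_{k'}I/\m'I\leq2$, we get $I=(P(s),h)$ for some
$h\in D'$. After multiplying $h$ by a unit, we may assume $h=G(s)$ with
$G\in D[T]$. Let $Q$ be the remainder of $G$ on division by $P$. Then
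$I=(P(s),Q(s))$ and $\deg Q<d$, so \eqref{divides} forces $\bar Q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{move}]
If $f\in D'$ or $f^{-1}\in D'$, take $g=0$ and write $f=g+f$ or
$f=1/(g+f^{-1})$, respectively. Otherwise $f=b/a$ with $a,b$ relatively prime
nonunits of $D'$. The ideal $I=(a,b)$ lies in no prime of height one, so it is
$\m'$-primary and not principal. Take $P,Q$ from Lemma~\ref{division} and write
\[
b=c_1Q(s)+c_2P(s),\qquad a=c_3Q(s)+c_4P(s),\qquad c_i\in D'.
\]
Both pairs of generators give bases of $I/\m'I$, so the matrix of the $c_i$ is
invertible. Thus $g=Q(s)/P(s)$ satisfies (1).

Let $V\in\Val(D)\setminus\Val(D')$. If $s\in V$, the residue of $s$ is not a
root of $\bar p$. So $P(s)$ is a unit of $V$, while $Q(s)\in\m_V$ because
$\bar Q=0$. If $s\notin V$, then $s^{-1}\in\m_V$. With $d=\deg P$, it follows
that $s^{-d}P(s)$ is a unit of $V$ and $s^{-d}Q(s)\in\m_V$. In both cases
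$g\in\m_V$.
\end{proof}

\section{Local intersections and connected sets}

We begin by expressing the locality of $A(Z)$ through the maps $\rho_t$. For
$Z$ closed and nonempty, (2.4) says that $\rho_t(Z)$ is either $\PP_k$ or a
finite set of closed points. It is therefore connected exactly when it is the
whole line or a single closed point.

\begin{lemma}\label{criterion}
Let $Z$ be a nonempty closed subset of $\Val(D)$, and let $A=A(Z)$.
\begin{enumerate}
\item For each $V\in Z$, the ideal $\m_V\cap A$ is maximal, and its residue
field is algebraic over $k$.
\item $A$ is local if and only if $\rho_t(Z)$ is connected for every $t\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $t\in A$ the closed set $\rho_t(Z)$ omits $\infty$, so it omits $\eta$.
Thus the domain $A/(\m_V\cap A)$ is algebraic over $k$, and hence is a field.

(2) Suppose all the images are connected. For $t\in A$, the set $\rho_t(Z)$
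omits $\infty$, so it is a single point. If this point is $0$, then $t\in\m_V$
for all $V\in Z$. If not, $t$ is a unit in each $V\in Z$, and so in $A$. The
nonunits of $A$ therefore form the ideal $\bigcap_{V\in Z}\m_V$, and $A$ is
local.

Suppose instead that some $\rho_t(Z)$ is disconnected. It is then a finite set
of at least two closed points. Choose monic $p,q\in D[T]$ with irreducible
reductions such that $\bar p\in\rho_t(Z)$ and $\bar q\notin\rho_t(Z)$, and put
\[
h=p(t)^{\deg q}/q(t)^{\deg p}.
\]
Let $V\in Z$. If $t\in V$, then $q(t)$ is a unit of $V$, so $h\in V$, and
$h\in\m_V$ exactly when $\rho_t(V)=\bar p$. If $t\notin V$, then $h\in1+\m_V$,
because its numerator and denominator are monic of the same degree in $t$. So
$h\in A$, and $h$ lies in $\m_V$ for some but not all $V\in Z$. By (1), $A$ has
two different maximal ideals.
\end{proof}

Together with Theorem~\ref{move}, this criterion shows that locality survives a
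quadratic transform.

\begin{lemma}\label{ascent}
Let $Z$ be a nonempty closed subset of $\Val(D)$ with $A(Z)$ local, and let $D'$
be a quadratic transform of $D$. If $Z'=Z\cap\Val(D')$ is nonempty, then $A(Z')$
is local.
\end{lemma}

\begin{proof}
We may assume $Z'\neq Z$. Write $\rho'_t:\Val(D')\to\PP_{k'}$ for the maps of
(2.4) formed over $D'$. Since $Z'$ is closed in $\Val(D')$, it suffices by
Lemma~\ref{criterion}, applied to $D'$, to show that $\rho'_f(Z')$ is connected
for each $f\in F$. Take $g$ from Theorem~\ref{move}. By \eqref{mobius}, applied
to $D'$, the set $\rho'_f(Z')$ is homeomorphic to $\rho'_g(Z')$.

The map $\rho_g$ sends the nonempty set $Z\setminus Z'$ to $0$, and $\rho_g(Z)$
is connected by Lemma~\ref{criterion}. So $\rho_g(Z)$ is $\{0\}$ or $\PP_k$. In
the first case $\rho'_g(Z')=\{0\}$. In the second, $\rho_g(V)=\eta$ for some
$V\in Z$, and necessarily $V\in Z'$. The residue of $g$ at $V$ is transcendental
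over $k$, hence over $k'$, and so $\rho'_g(Z')=\PP_{k'}$. In both cases
$\rho'_g(Z')$ is connected.
\end{proof}

\begin{theorem}\label{connected}
A nonempty closed subset $Z$ of $\Val(D)$ is connected if and only if $A(Z)$ is
local.
\end{theorem}

\begin{proof}
If $Z$ is connected, so are its continuous images $\rho_t(Z)$, and $A(Z)$ is
local by Lemma~\ref{criterion}.

Conversely, let $A(Z)$ be local, and let $Z=Y_1\cup Y_2$ with $Y_1,Y_2$ closed
and nonempty. We show that $Y_1$ meets $Y_2$. With $s$ as in (2.5), the sets
$\rho_s(Y_1)$ and $\rho_s(Y_2)$ are closed and nonempty, and their union is
connected by Lemma~\ref{criterion}. So they intersect, and their intersection,
being closed, contains a closed point. The fiber over this point is $\Val(D_1)$
for a quadratic transform $D_1$ of $D$. Thus $\Val(D_1)$ meets both $Y_1$ and
$Y_2$, and $A(Z\cap\Val(D_1))$ is local by Lemma~\ref{ascent}.

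The same argument now applies to $D_1$ and the sets $Y_i\cap\Val(D_1)$.
Continuing, we obtain successive quadratic transforms
$D\subset D_1\subset D_2\subset\cdots$ such that every $\Val(D_n)$ meets both
$Y_1$ and $Y_2$. By (2.5), $V=\bigcup_nD_n$ belongs to $\Val(D)$. A basic
neighborhood of $V$ is defined by finitely many elements of $V$. These lie in
some $D_n$, so the neighborhood contains $\Val(D_n)$ and meets both $Y_1$ and
$Y_2$. As these two sets are closed, $V\in Y_1\cap Y_2$.
\end{proof}

It remains to deduce the correspondence stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal A$ be the set of integrally closed local overrings that dominate
$D$ and are residually algebraic over $D$. By (2.2), these are the rings in the
statement of the theorem.

Let $A\in\mathcal A$. The set $\Val(A)$ is nonempty by (2.1)(a) and closed by
(2.3), and $A(\Val(A))=A$ by (2.1)(b). Hence $\Val(A)$ is connected by
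Theorem~\ref{connected}.

Now let $Z$ be closed and connected, and put $A=A(Z)$. This ring is integrally
closed, and it is local by Theorem~\ref{connected}. Lemma~\ref{criterion}(1)
then gives $Z\subseteq\Val(A)$ and $A\in\mathcal A$. We must show that
$Z=\Val(A)$.

Suppose $V\in\Val(A)\setminus Z$. Since $Z$ is closed, there are
$f_1,\dots,f_n\in V$ such that no member of $Z$ contains $B=A[f_1,\dots,f_n]$.
Let $M$ be a maximal ideal of $B$ containing $\m_V\cap B$. Then $M\cap A=\m_A$,
and by (2.1)(d) the field $B/M$ is algebraic over $A/\m_A$, hence over $k$. By
(2.1)(a), $B_M$ is dominated by some $U\in\Val(D)$ that is residually algebraic
over $D$. Now $U\notin Z$, and $\{U\}$ is closed by (2.3), so $Z\cup\{U\}$ is
closed and disconnected. But $A\subseteq U$, so $A(Z\cup\{U\})=A$ is local. This
contradicts Theorem~\ref{connected}.
\end{proof}

\section{Examples and questions}

Theorem~\ref{connected} fails without the assumption that $Z$ is closed, and it
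fails in higher dimensions.

\begin{example}\label{notclosed}
Let $\m=(x,y)$, and let $i,j$ range over the positive integers. Let $Z_1$ be the
set of $V\in\Val(D)$ containing some $x^i/y^j$ with $i/j<\sqrt2$, and $Z_2$ the
set of those containing some $y^j/x^i$ with $i/j>\sqrt2$. These sets are open
and disjoint. For a prime $\p$ of height one, (2.1)(a) and (c) give a DVR of the
residue field of $D_\p$ that dominates $D/\p$. Its preimage $V\subseteq D_\p$
lies in $\Val(D)$. If $\p=(x)$, then $x/y\in V$ and $V\in Z_1$. If $\p=(y)$, then
$y/x^2\in V$ and $V\in Z_2$. For any other $\p$, some $x^i/y^j$ is a unit of $V$,
so $V\in Z_1\cup Z_2$. Thus $Z_1\cup Z_2$ is disconnected, although
$A(Z_1\cup Z_2)=\bigcap_\p D_\p=D$ is local.
\end{example}

It follows that \cite[Theorem~4.2]{HLOT2}, which is stated for arbitrary subsets
of $\Val(D)$, needs an extra hypothesis. Its proof quotes
\cite[Lemma~3.4]{HLOT1}, a result about patch closed sets. It is applied in
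\cite{HLOT2} only to such sets, so the example does not affect the main theorem
there.

The next example combines the last step of our proof with a variant of the
example that ends \cite[Section~3]{HLOT2}. It answers
\cite[Question~5.1]{HLOT2} affirmatively.

\begin{example}\label{higher}
Let $R$ be a regular local ring of dimension $n\geq3$ with
$\m_R=(x_1,\dots,x_n)$. Put $B=R[x_2/x_1,\dots,x_n/x_1]$, and let $Y$ be the
closed set of valuation overrings in $\Val(R)$ that do not contain $B$. A prime
$\p$ of height one is principal, so $\p+x_1R$ lies in a prime $\q$ of height at
most two, and some $x_i$ is not in $\q$. Composing valuations obtained from
(2.1)(a) gives a valuation overring $V$ with primes lying over
$\p\subseteq\q\subset\m_R$. Then $V\subseteq R_\p$, and $V\in Y$ because
$x_i/x_1\notin V$. Hence $A(Y)=R$. By (2.1)(a) there is $U\in\Val(R)$, residually
algebraic over $R$, that dominates $B_{(x_1,x_2/x_1,\dots,x_n/x_1)}$. As in
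(2.3), $\{U\}$ is closed. So $Y\cup\{U\}$ is closed and disconnected, and its
intersection is the local ring $R$.
\end{example}

In the proof of Theorem~\ref{connected}, regularity enters only through (2.5)
and Section~3, since (2.4) and Lemma~\ref{criterion} hold for any local domain.
This suggests the following question.

\begin{question}
For which normal Noetherian local domains of dimension two does
Theorem~\ref{connected} remain true?
\end{question}

\end{document}
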